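\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RE}{\operatorname{Re}}

\title[A sharp thickness condition for null-controllability]{A sharp thickness condition for the null-controllability of Ornstein-Uhlenbeck equations with moving control supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hypoelliptic non-autonomous Ornstein-Uhlenbeck equations on $\rr^d$ controlled from moving supports. Integral thickness of the support is known to be necessary, but not sufficient, for null-controllability. We find the exact strengthening that suffices when the density is fixed: the supports which are integrally thick at scale $\rho(\tau)$ on every time interval of length $\tau$ all give null-controllability if and only if $\int_0\log\rho(\tau)d\tau<+\infty$. This follows from a sufficient condition which requires no thick time slice, and from a new necessary condition. For fixed supports, we show that Kolmogorov type equations are null-controllable from the complement of a regular horn $\{|x|<w(|v|)\}$ if and only if $\int^{\infty}w(s)s^{-2}ds<+\infty$. The three examples left open by Beauchard, Egidi and Pravda-Starov are thereby settled.
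\end{abstract}

\maketitle

\section{Introduction}

This article deals with the Ornstein-Uhlenbeck equations
\begin{equation}\label{OU}
\left\lbrace\begin{array}{l}
\partial_tf-\frac12\mathrm{Tr}\big(A(t)A(t)^T\nabla_x^2f\big)-\langle B(t)x,\nabla_xf\rangle=\un_{\omega(t)}(x)u,\quad x\in\rr^d,\\[2pt]
f|_{t=0}=f_0\in L^2(\rr^d),
\end{array}\right.
\end{equation}
where $A$ and $B$ are real $d\times d$ matrices depending smoothly on $t$ in an open interval containing $[0,T]$. The family $(\omega(t))_{t\in[0,T]}$ is a \emph{moving control support}, which means that $(t,x)\mapsto\un_{\omega(t)}(x)$ is measurable. The equation is \emph{null-controllable on $[0,T]$} if for each $f_0$ some $u\in L^2((0,T)\times\rr^d)$ gives $f(T)=0$.

For the heat equation and a fixed set $\omega$, null-controllability holds exactly when $\omega$ is \emph{thick}, that is, when it fills a fixed proportion of every ball of some fixed radius \cite{EV,WWZZ}. Moving supports were studied by Beauchard, Egidi and Pravda-Starov \cite[Theorem~1.5]{BEP}. Under a generalized Kalman rank condition, they proved that it is sufficient that the slices $\omega(t)$ be uniformly thick on a set of times of positive measure. They also proved that a time average of thickness along the flow of the drift, called \emph{integral thickness}, is necessary. They gave three integrally thick examples without thick slices, two cones for Kolmogorov equations and a dilating support for the heat equation, and left their null-controllability open.

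The sufficient condition has since been extended to other non-autonomous equations \cite{BGST,GS,WZ}, still with uniformly thick slices. Alphonse and Martin \cite{AM} showed, for coefficients analytic in time, that integral thickness characterizes \emph{approximate} null-controllability with uniform cost, and treated the three examples in this weaker sense. Recently, Wang and Zhang \cite{WZ} showed by a counterexample for the heat equation on $\rr$ that integral thickness does not imply exact null-controllability. Our aim is to locate the threshold between the two conditions of \cite{BEP}.

\subsection{Null-controllability of non-autonomous Ornstein-Uhlenbeck equations}

\subsubsection{Generalized Kalman rank condition and moving frame}
Set $\tilde A_0=A$ and $\tilde A_{k+1}=\tilde A_k'+B\tilde A_k$. The \emph{Kalman condition holds at time $t$} if the ranges of the matrices $\tilde A_k(t)$, $k\ge0$, span $\rr^d$. The set of such times is open. Let $\Phi$ solve $\Phi'=\Phi B$ with $\Phi(T)=\Id$; this is the matrix $R(0,T-t)$ of \cite{BEP}. For an interval $I\subset[0,T]$, we set
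\[
\Omega(t)=\Phi(t)\omega(t),\qquad \sigma(t)=\Phi(t)A(t),\qquad Q_I=\int_I\sigma(t)\sigma(t)^Tdt .
\]
Thus $\Omega(t)$ is the support seen in the frame moving with the drift, and $Q_I$ is the covariance produced by the diffusion during $I$. We write $|\cdot|$ for the Lebesgue measure and for the Euclidean norm, $\|\cdot\|$ for the norm of $L^2(\rr^d)$, and $B_d(x,r)$ for open balls.

\begin{Def}[Thickness on a time interval]
Let $0<\gamma\le1$ and $r>0$. The support is \emph{$(\gamma,r)$-thick on $I$} if
\[
\forall x\in\rr^d,\qquad\int_I|\Omega(t)\cap B_d(x,r)|\,dt\ge\gamma\,|I|\,|B_d(x,r)|.
\]
\end{Def}

Integral thickness is $(\gamma,r)$-thickness on $[0,T]$ for some $\gamma$ and $r$. The next definition describes an obstruction that integral thickness does not detect. It is a hole in the support which keeps moving and growing, and which need not stay long at any point.

\begin{Def}[Chain of holes]
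Let $M,\Lambda,K\ge1$. An \emph{$(M,\Lambda,K)$-chain of holes} consists of a subdivision $0=t_0<\dots<t_n=T$ with invertible matrices $Q_k=Q_{[t_k,t_{k+1}]}$, a point $z\in\rr^d$, non-zero vectors $\ell_k\in\rr^d$ and numbers $V_k>0$, $0\le k<n$, such that:
\begin{enumerate}
\item[(H1)] for $k<n-1$, $\lambda_k:=V_{k+1}/(\Lambda V_k)\ge1$ and $M^{-1}Q_k\le\lambda_k^2Q_{k+1}\le MQ_k$;
\item[(H2)] for $k<n-1$, $|Q_k^{1/2}(\ell_{k+1}-\ell_k)|\le\frac1{20}|Q_k^{1/2}\ell_k|$;
\item[(H3)] for $k<n$ and $t_k<t<t_{k+1}$, $\Omega(t)$ does not meet $z+H_k$, where
\[
H_k=\big\{y\in\rr^d:\ |Q_k^{-1/2}y|\le KV_k,\ \ \ell_k\cdot y\ge K^{-1}V_k|Q_k^{1/2}\ell_k|\big\}.
\]
\end{enumerate}
The number $V_0$ is the \emph{size} of the chain.
\end{Def}

In dimension one, with $\ell_k=1$, the holes are the intervals $[y_k/K,Ky_k]$, where $y_k=Q_k^{1/2}V_k$ grows geometrically when $\Lambda$ is large.

\subsubsection{Geometric conditions for null-controllability}
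Our main result is the following.

\begin{thm}\label{main}\
\begin{enumerate}
\item[$(i)$] \textbf{\emph{(Sufficient condition).}} Let $(t_j)_{j\ge0}$ be an increasing sequence in $[0,T]$ such that the Kalman condition holds at its limit. Assume that the support is $(\gamma_j,r_j)$-thick on $[t_j,t_j+\tau_j]$, where $\tau_j>0$, $t_j+2\tau_j\le t_{j+1}$ and $r_j\ge1$. If
\begin{equation}\label{suff}
\log\frac{r_j}{\tau_j}=o\Big(\sum_{i<j}\frac1{\log(e/\gamma_i)}\Big)\quad\text{as }j\to+\infty,
\end{equation}
then \eqref{OU} is null-controllable on $[0,T]$.
\item[$(ii)$] \textbf{\emph{(Necessary condition).}} For every $M\ge1$ there are $\Lambda,K\ge2$, depending only on $M$ and $d$, such that if \eqref{OU} is null-controllable on $[0,T]$, then the sizes of the $(M,\Lambda,K)$-chains of holes are bounded.
\item[$(iii)$] \textbf{\emph{(Sharp threshold).}} Assume that the Kalman condition holds at every time of $[0,T]$. Let $0<\gamma<1$ and let $\rho:(0,T]\to[1,+\infty)$ be non-increasing. The following assertions are equivalent:
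\begin{enumerate}
\item[$a)$] Equation \eqref{OU} is null-controllable on $[0,T]$ from every moving control support which is $(\gamma,\rho(|I|))$-thick on each interval $I\subset[0,T]$.
\item[$b)$] $\displaystyle\int_0^T\log\rho(\tau)\,d\tau<+\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

For a constant density, \eqref{suff} reads $r_j/\tau_j=e^{o(j)}$. Assertion $(i)$ contains the sufficient condition of \cite{BEP} (Section~\ref{slices}), and it does not require a single slice to be thick. The implication $b)\Rightarrow a)$ only uses the Kalman condition at time $T$, and the intervals $I$ shorter than an arbitrarily small $\tau_1>0$.

By $(iii)$, the scale $\rho(\tau)=\exp(\tau^{-\beta})$ guarantees null-controllability when $\beta<1$, and does not when $\beta=1$. The threshold depends neither on the density nor on the operator. In particular, for each operator as in $(iii)$, null-controllability can fail for a support which is integrally thick on every subinterval with density $0.99$.

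Two limitations should be stated. Assertion $(iii)$ characterizes the scales $\rho$ that force null-controllability, and not the individual supports. This cannot be avoided in terms of thickness, since Proposition~\ref{wall} gives two supports with the same thickness constants on every interval, only one of which gives null-controllability. Moreover, we do not know the optimal condition when the density degenerates. Assertion $(i)$ allows $\gamma(\tau)=\exp(-\tau^{-\alpha})$ and $\rho(\tau)=\exp(\tau^{-\beta})$ if $\alpha+\beta<1$, by taking $\tau_j=j^{-p}$ with $p>1$ close to $1$, but we do not claim that this range is sharp.

\subsection{Kolmogorov type equations with fixed control supports}
For a natural family of fixed supports, the conditions $(i)$ and $(ii)$ match exactly. Let $A$ and $B$ be constant and satisfy the Kalman condition. Write the points of $\rr^d$ as $X=x+v$, with $v$ in $\mathcal V=\operatorname{Ran}A$ and $x$ in $\mathcal V^\perp$, and assume that
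\begin{equation}\label{transv}
\forall v\in\mathcal V\setminus\{0\},\quad Bv\notin\mathcal V.
\end{equation}
This covers the operators $\partial_t+v\cdot\nabla_x-\Delta_v$ on $\rr^{n}\times\rr^n$, with or without a quadratic external potential.

\begin{thm}\label{horn}
Let $w:[1,+\infty)\to(0,+\infty)$ be such that $w(s)/s$ is non-increasing and $w(2s)/w(s)$ has a limit as $s\to+\infty$. Let
\[
\mathcal H_w=\{x+v:\ |v|>1,\ |x|<w(|v|)\}.
\]
The following assertions are equivalent:
\begin{enumerate}
\item[$a)$] Equation \eqref{OU} is null-controllable from $\rr^d\setminus\mathcal H_w$ in some time $T>0$.
\item[$b)$] Equation \eqref{OU} is null-controllable from $\rr^d\setminus\mathcal H_w$ in every time $T>0$.
\item[$c)$] $\displaystyle\int_1^{+\infty}\frac{w(s)}{s^2}\,ds<+\infty$.
\end{enumerate}
\end{thm}

For instance, $w(s)=s/\log^p(es)$ gives null-controllability if $p>1$, although the support is not thick, and never does if $0\le p\le1$. The case $p=0$ shows that the Kolmogorov equations are not null-controllable from the cones of \cite{BEP} in any time (Corollary~\ref{cones}). In contrast, the dilating support of \cite{BEP} gives null-controllability in every time (Proposition~\ref{dil}).

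\subsection{Structure of this article}
Section~\ref{cases} applies Theorem~\ref{main} to several examples and proves Theorem~\ref{horn}. Section~\ref{interp} establishes the interpolation estimate behind the sufficient condition, and Section~\ref{hardy} the uncertainty principle behind the necessary one. Theorem~\ref{main} is proved in Section~\ref{proofs}. The appendix (Section~\ref{app}) contains the change of frame, the duality, and two auxiliary lemmas. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Some study cases of Ornstein-Uhlenbeck equations}\label{cases}

\subsection{Supports with thick slices}\label{slices}
Assume, as in \cite{BEP}, that the Kalman condition holds at $T$, and that $\omega(t)$ is uniformly thick for $t$ in a set $E$ with $|E\cap[T-s,T]|>0$ for all small $s>0$. As $\Phi$ and $\Phi^{-1}$ are bounded, there are $\gamma>0$ and $r\ge1$ such that $|\Omega(t)\cap B_d(x,r)|\ge\gamma|B_d(x,r)|$ for all $t\in E$ and $x\in\rr^d$.

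Choose a density point $t_*$ of $E$ at which the Kalman condition holds. For large $i$, the set $E$ fills nine tenths of $[t_*-2^{-i},t_*-2^{-i-1}]$. Cut this interval into $2i$ equal pieces. Among the $i$ odd-numbered ones, at least $i/2$ are at least half filled by $E$, and the support is $(\gamma/2,r)$-thick on each of these. The $j$-th piece retained in this way has length at least $ce^{-C\sqrt j}$, so \eqref{suff} holds.

\subsection{Heat equation}
Consider $(\partial_t-\partial_x^2)f=\un_{\omega(t)}u$ on $[0,3]\times\rr$, and the supports
\[
\omega_1(t)=\begin{cases}(-\infty,1)&\text{if }t<1,\\ \emptyset&\text{if }1\le t\le2,\\(-1,+\infty)&\text{if }t>2,\end{cases}
\qquad\omega_2(t)=\omega_1(t)\cup(-1,1).
\]

\begin{Prop}\label{wall}
For all $\gamma$, $r$ and $I$, the support $\omega_1$ is $(\gamma,r)$-thick on $I$ if and only if $\omega_2$ is. The heat equation is null-controllable on $[0,3]$ from $\omega_2$, but not from $\omega_1$.
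\end{Prop}

\begin{proof}
For both supports, the infimum in $x$ of $\int_I|\omega_i(t)\cap B_1(x,r)|dt$ is equal to $2r\min(|I\cap[0,1]|,|I\cap[2,3]|)$.

Let $\chi(t,x)=\phi(x)\eta(t)+(1-\phi(x))\eta(t-2)$, where the smooth functions $\phi$ and $\eta$ go from $1$ to $0$ within $[-\frac12,\frac12]$ and $[\frac14,\frac34]$ respectively. The derivatives of $\chi$ are supported in $\omega_2$ and vanish for $t\le\frac14$. Hence $f=\chi e^{t\partial_x^2}f_0$ is a trajectory controlled from $\omega_2$, and $f(3)=0$.

Now let $f$ be controlled from $\omega_1$, with $f(3)=0$. We use the following case of the backward uniqueness theorem of \cite{ESS}: a bounded smooth solution of the heat equation on the product of a compact time interval and a closed half-line is zero if it vanishes at the final time. By the Duhamel formula, it applies on $[\frac32,3]\times(-\infty,-2]$. As $f(\frac32)$ is real-analytic, we get $f(\frac32)=0$. Applying the theorem on $[\delta,\frac32]\times[2,+\infty)$ and letting $\delta\to0$, we find that $f_0=0$ on $(2,+\infty)$.
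\end{proof}

\subsection{Translation and rotation examples with Kolmogorov equations}

\begin{proof}[Proof of Theorem~\ref{horn}]
Fix $T>0$ and set $a(s)=w(s)/s$. Here $\Phi(t)=e^{(t-T)B}$. For $y\in\rr^d$, write $X(t)=\Phi(t)^{-1}y=x(t)+v(t)$. Then $y\notin\Omega(t)$ if and only if $X(t)\in\mathcal H_w$.

\smallskip\noindent\textit{Step 1: $c)$ implies $b)$.}
Suppose that $X(t_0)\in\mathcal H_w$ and $s=|v(t_0)|>2$, so that $|X(t_0)|\le Cs$. Since $X'=-BX$, the Taylor formula and \eqref{transv} give $\tau_1>0$ such that, for $|t-t_0|\le\tau_1$,
\[
s/2\le|v(t)|\le2s,\qquad|x(t)|\ge c|t-t_0|s-Ca(s)s .
\]
If moreover $X(t)\in\mathcal H_w$, then $|x(t)|\le2s\,a(s/2)$, and therefore $|t-t_0|\le C_1a(s/2)$. Define
\[
s(\tau)=\inf\{s\ge2:\ 4C_1a(s/2)\le\tau\}.
\]
For $\xi\ge\log2$, the set where $\log s(\tau)>\xi$ has measure at most $4C_1a(e^\xi/2)$. By $c)$, the non-increasing function $\log s(\tau)$ is thus integrable near $0$.

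Let $|I|=\tau\le\tau_1$. A trajectory which is in $\mathcal H_w$ at some time of $I$ with $|v|\le s(\tau)$ has $|y|\le C_2s(\tau)$, for a constant $C_2\ge1$. Any other trajectory spends a time at most $\tau/2$ in $\mathcal H_w$ during $I$. The support is therefore $(\frac14,2C_2s(\tau))$-thick on $I$, and Theorem~\ref{main}$(iii)$ applies.

\smallskip\noindent\textit{Step 2: $a)$ implies $c)$.}
Assume that the integral diverges. Then the limit of $a(2s)/a(s)$ must be $1$. Consequently $a(\Lambda s)/a(s)\to1$ for each $\Lambda\geq1$, and $s^2a(s)\to+\infty$. Let $m,C_0,\tau_0$ be given by Lemma~\ref{gram} on $[0,T]$. Set $M=3^mC_0$, and take $\Lambda,K$ from Theorem~\ref{main}$(ii)$. We fix a small $\delta>0$ and build a chain of any large size $V_0$, with $z=0$ and $V_k=\Lambda^kV_0$.

Since $\sum a(V_k)=+\infty$, there are $n$ and $\delta'\in[\delta/2,\delta]$ such that the numbers $\tau_k=\delta'a(V_k)$, $0\le k<n$, add up to $T$. Let $t_{k+1}=t_k+\tau_k$. All the $\tau_k$ are at most $\delta a(1)$. For large $V_0$ we have $\tau_k/2\le\tau_{k+1}\le\tau_k$, so (H1) holds with $\lambda_k=1$ by Lemma~\ref{gram}.

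We have $Q_k=\Phi(t_k)\Gamma_{\tau_k}\Phi(t_k)^T$, where $\Gamma_\tau=\int_0^\tau e^{sB}AA^Te^{sB^T}ds$. Fix a unit vector $\mathbf e\in\mathcal V$. For small $\tau$,
\[
\Gamma_\tau\le C\tau\,\Id,\qquad\Gamma_\tau\mathbf e\cdot\mathbf e\ge c\tau,\qquad\Gamma_\tau\xi\cdot\xi\le C\tau^3|\xi|^2\quad(\xi\in\mathcal V^\perp).
\]
Take $\ell_k=(\Phi(t_k)^T)^{-1}\mathbf e$. Then $|Q_k^{1/2}\ell_k|\ge c\tau_k^{1/2}$, whereas
\[
|Q_k^{1/2}(\ell_{k+1}-\ell_k)|=|\Gamma_{\tau_k}^{1/2}(e^{-\tau_kB^T}-\Id)\mathbf e|\le C\tau_k^{3/2}.
\]
This gives (H2) if $\delta$ is small.

Finally let $y\in H_k$. We have $|\Gamma_{\tau_k}^{-1/2}X(t_k)|\le KV_k$, and hence
\[
|X(t_k)|\le CK\tau_k^{1/2}V_k,\qquad|x(t_k)|\le CK\tau_k^{3/2}V_k,\qquad v(t_k)\cdot\mathbf e\ge cK^{-1}\tau_k^{1/2}V_k .
\]
For $t\in[t_k,t_{k+1}]$, $|X(t)-X(t_k)|\le CK\tau_k^{3/2}V_k$. If $\delta$ is small, it follows that
\[
cK^{-1}\tau_k^{1/2}V_k\le|v(t)|\le V_k,\qquad|x(t)|\le CK^2\tau_k|v(t)|<a(V_k)|v(t)|.
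\]
For large $V_0$ we have $|v(t)|>1$, because $s^2a(s)\to+\infty$. As $a$ is non-increasing, $X(t)\in\mathcal H_w$, which is (H3). By Theorem~\ref{main}$(ii)$, the equation is not null-controllable on $[0,T]$.
\end{proof}

\begin{Cor}\label{cones}
Let $0<\theta_0<\frac\pi2$ and let $\omega$ be a measurable subset of the cone $\{(x,v)\in\rr^2:|v|\le|x|\tan\theta_0\}$. For every $T>0$, neither of the equations
\[
(\partial_t+v\partial_x-\partial_v^2)f=\un_\omega u,\qquad(\partial_t+v\partial_x-x\partial_v-\partial_v^2)f=\un_\omega u
\]
is null-controllable on $[0,T]$.
\end{Cor}

\begin{proof}
The set $\omega$ does not meet $\mathcal H_w$ for $w(s)=s\cot\theta_0$.
\end{proof}

This answers the questions in Propositions~2.3 and~2.4 of \cite{BEP}. The cones considered there are integrally thick for large $T$, so integral thickness is not sufficient for fixed supports either. That question was asked in \cite{AM}.

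\subsection{Dilation example}
The last open example of \cite{BEP} is the heat equation on $\rr$ with the support
\[
\omega(t)=\sqrt{1+2\mu t}\;\omega,\qquad\omega=[-1,1]\cup\bigcup_{n\ge1}(n^2,n^2+n)\cup(-n^2-n,-n^2),\quad\mu>0.
\]

\begin{Prop}\label{dil}
The equation $(\partial_t-\partial_x^2)f=\un_{\omega(t)}u$ is null-controllable on $[0,T]$ for every $T>0$.
\end{Prop}

\begin{proof}
The set $\omega$ fills at least a third of each interval $[n^2,(n+1)^2]$. Hence $|J\cap\omega|\ge|J|/6$ for any interval $J\subset[0,|x|]$ with $|x|\ge1$ and $|J|\ge12\sqrt{|x|}$. On $[0,T]$, the map $t\mapsto|x|/\sqrt{1+2\mu t}$ has speed between $\beta\mu|x|$ and $\mu|x|$, where $\beta=(1+2\mu T)^{-3/2}$.

Let $|I|=\tau\le1$ and $|x|\ge C\tau^{-2}$, with $C$ large. The image of $I$ is then such an interval $J$, so $x\in\omega(t)$ during a time at least $\beta\tau/6$ in $I$. The support is thus $(\beta/12,2C\tau^{-2})$-thick on $I$, and Theorem~\ref{main}$(iii)$ applies.
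\end{proof}

\section{An interpolation estimate with moving control supports}\label{interp}

For a positive semidefinite matrix $S$, let $G_S$ be the centered Gaussian probability measure with covariance $S$. We identify it with its density when $S$ is invertible, and set $G=G_{\Id}$. The solutions of the adjoint system in the moving frame are
\begin{equation}\label{adj}
g(t)=G_{Q_{[t,T]}}*g_T,\qquad g_T\in L^2(\rr^d),
\end{equation}
see Section~\ref{frame}. The norm $\|g(t)\|$ is non-decreasing in $t$.

For the heat equation and a fixed thick set, estimates of the following type are in \cite{WWZZ}. Here each ball is observed at its own time, and the Gaussian kernel carries the information to a common time. The exponent $\theta$ does not depend on $r$, and this is what produces the logarithm in Theorem~\ref{main}$(iii)$.

\begin{Prop}\label{holder}
Let $\kappa\ge1$. There are $c\in(0,1)$ and $C>0$, depending only on $\kappa$ and $d$, with the following property. Let $0\le a<b<b'\le T$ and $\mu>0$ satisfy
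\[
\mu\,\Id\le Q_{[a,b']}\le\kappa\,Q_{[b,b']}.
\]
If the support is $(\gamma,r)$-thick on $[a,b]$, then every solution \eqref{adj} satisfies
\[
\|g(a)\|\le e^{C(1+r^2/\mu)}\Big(\frac1{b-a}\int_a^b\|g(t)\|^2_{L^2(\Omega(t))}dt\Big)^{\frac\theta2}\|g(b')\|^{1-\theta},\qquad\theta=\frac c{\log(e/\gamma)}.
\]
\end{Prop}

\begin{proof}
\textit{Step 1: Normalization.} A linear change of variables multiplies all the $L^2$ norms by the same constant, so we may assume that $Q_{[a,b']}=\Id$. The thickness inequality then holds for the translates of an ellipsoid contained in $B_d(0,r/\sqrt\mu)$. Let $L\ge L_0:=1+2r/\sqrt\mu$. Integrating this inequality over the centers in $B_d(y,L/2)$, we get
\begin{equation}\label{bigball}
\forall y\in\rr^d,\quad\int_a^b|\Omega(t)\cap B_d(y,L)|\,dt\ge2^{-d}\gamma(b-a)|B_d(y,L)|.
\end{equation}
We may assume that $h=g(b')$ has norm $1$. Then
\[
\mathcal O^2:=\frac1{b-a}\int_a^b\|g(t)\|^2_{L^2(\Omega(t))}dt\le1 .
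\]
Let $h^*=e^{-|\cdot|}*|h|$, so that $\|h^*\|\le C$. For $t\in[a,b]$, we have $g(t)=G_{Q_{[t,b']}}*h$ with $\kappa^{-1}\Id\le Q_{[t,b']}\le\Id$. Hence $g(t)$ is an entire function, and
\begin{equation}\label{entire}
\forall y\in\rr^d,\ \forall\zeta\in\cc^d,\quad|g(t,y+\zeta)|\le Ce^{\frac\kappa2|\operatorname{Im}\zeta|^2+|\RE\zeta|}\,h^*(y).
\end{equation}

\smallskip\noindent\textit{Step 2: A pointwise estimate.} Fix $y$, and define $p(y)\ge0$ by
\[
p(y)^2=\frac{2^{d+1}}{\gamma(b-a)|B_d(y,L)|}\int_a^b\int_{\Omega(t)\cap B_d(y,L)}|g(t,x)|^2dxdt.
\]
By \eqref{bigball} and the Chebyshev inequality, there is a time $t\in[a,b]$, depending on $y$, such that $|g(t)|\le p(y)$ on a subset of $B_d(y,L)$ of relative measure at least $2^{-d-1}\gamma$. Lemma~\ref{remez} and \eqref{entire} give
\[
\sup_{B_d(y,L)}|g(t)|\le e^{CL^2}p(y)^{\theta_0}h^*(y)^{1-\theta_0},\qquad\theta_0=\frac{c}{\log(e/\gamma)}.
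\]
Now $g(a)=G_{Q_{[a,t]}}*g(t)$. Since $G_{Q_{[a,t]}}$ is the image of $G$ by a linear contraction,
\[
\int_{|w|\ge L}e^{|w|}dG_{Q_{[a,t]}}(w)\le\int_{|w|\ge L}e^{|w|}dG(w)\le Ce^{-L^2/4}.
\]
Using \eqref{entire} for real $\zeta$ with $|\zeta|\ge L$, we obtain
\[
|g(a,y)|\le e^{CL^2}p(y)^{\theta_0}h^*(y)^{1-\theta_0}+Ce^{-L^2/4}h^*(y).
\]

\smallskip\noindent\textit{Step 3: Choice of $L$.} The time $t$ no longer appears in this estimate. We have $\|p\|^2=2^{d+1}\gamma^{-1}\mathcal O^2$ and $\gamma^{-\theta_0}\le C$. The H\"older inequality therefore gives $C_1\ge1$ such that
\[
\forall L\ge L_0,\quad\|g(a)\|\le e^{C_1L^2}\mathcal O^{\theta_0}+Ce^{-L^2/4}.
\]
If $\mathcal O=0$, let $L\to+\infty$. Otherwise take $L^2=L_0^2+\frac{\theta_0}{2C_1}\log\frac1{\mathcal O}$. This proves the result with $\theta=\theta_0/(8C_1)$.
\end{proof}

\begin{rk}
No regularity in time was used. Suppose that $Q_{[t,T]}$ is invertible for all $t<T$, and that the support is $(\gamma,r)$-thick on $[0,T]$. As in \cite{AM}, it is then $(\gamma/2,r)$-thick on $[0,(1-\gamma/2)T]$. Proposition~\ref{holder} and the Young inequality give
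\[
\forall\eps\in(0,1),\quad\|g(0)\|^2\le C\eps^{-C}\int_0^T\|g(t)\|^2_{L^2(\Omega(t))}dt+\eps\|g_T\|^2 .
\]
This is the weak observability estimate of \cite{AM}, without the assumption of analyticity in time made there.
\end{rk}

\section{A one-sided uncertainty principle at finite scale}\label{hardy}

If $h\in L^2(\rr)$ and $G*h(x)=O(e^{-x^2/2})$ as $x\to+\infty$, then the Phragm\'en-Lindel\"of principle shows that $h$ vanishes on $(0,+\infty)$. This one-sided form of Hardy's theorem is related to the lack of controllability of the heat equation on a half-line \cite{MZ}; see Dard\'e and Ervedoza \cite{DE} for proofs of backward uniqueness by the Phragm\'en-Lindel\"of principle. We need a version in which the decay is slightly weaker and is known only on a bounded piece of a cone.

\begin{Lem}\label{PL}
For every $0<\eta<1$ there are $\eps>0$ and $L>1$ such that any subharmonic function $\phi$ on $\cc$ satisfying
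\[
\phi(\zeta)\le\tfrac12(\RE\zeta)^2\quad(\zeta\in\cc),\qquad\phi(x)\le\eps x^2\quad(1\le x\le L),
\]
is at most $\eta$ on the half-disc $\{\RE\zeta\ge0,\ |\zeta|\le1/\eta\}$.
\end{Lem}

\begin{proof}
Let $0<\beta<\frac12$, $\eps=\beta^2$, $\alpha=\frac\pi4-\frac\beta2$ and $p=2+\beta$. Then $\cos2\alpha=\sin\beta$ and $p\alpha<\frac\pi2$. For $\zeta=\varrho e^{i\varphi}$ with $\varrho\le L$ and $0\le\varphi\le2\alpha$, we claim that
\[
\phi(\zeta)\le\frac12+\beta^2\varrho^2\,\frac{\cos2(\varphi-\alpha)}{\cos2\alpha}+\frac{\varrho^p}{L^\beta}\,\frac{\cos p(\varphi-\alpha)}{\cos p\alpha}.
\]
Indeed, the three terms are harmonic and non-negative in this sector. The sum of the first two dominates $\phi$ on the two radii, and the third one dominates $\phi$ on the arc.

Choose $L\ge\beta^{-1/2}$ so large that the third term is at most $\frac12$ for $\varrho\le\beta^{-1/2}$. For such $\varrho$, the second term is at most $2$. For $2\alpha\le\varphi\le\frac\pi2$, we simply have $\phi\le\frac12\beta^2\varrho^2$. The lower quadrant is treated in the same way, so $\phi\le3$ on the half-disc of radius $\beta^{-1/2}$. Moreover $\phi\le0$ on the imaginary axis. The harmonic measure of the arc of this half-disc is $\frac4\pi\RE\arctan(\sqrt\beta\,\zeta)$, and hence
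\[
\phi(\zeta)\le\frac{12}\pi\RE\arctan(\sqrt\beta\,\zeta).
\]
It remains to choose $\beta$ small.
\end{proof}

We write the points of $\rr^d$ as $X=(X_1,X')$.

\begin{Prop}\label{onesided}
Let $R\ge2$. There are a matrix $0<\Sigma\le R^{-1}\Id$ and constants $0<\eps<\frac14$, $\Lambda\ge2$, $\Theta\ge\Lambda$ and $N\ge1$, depending only on $R$ and $d$, such that the following holds for all $V\ge N$ and $\|h\|\le1$. If
\begin{equation}\label{hyp}
|G*h(X)|\le e^{-(\frac12-\eps)X_1^2}\quad\text{for}\quad V\le X_1\le\Theta V,\ \ |X'|\le X_1,
\end{equation}
then
\begin{equation}\label{concl}
|G_\Sigma*h(X)|\le e^{-RX_1^2}\quad\text{for}\quad\frac V{R\Lambda}\le X_1\le\frac{R\Theta V}\Lambda,\ \ |X'|\le RX_1 .
\end{equation}
\end{Prop}

\begin{proof}
Let $s=1/(240R^2)$ and $\Sigma=\operatorname{diag}(s,R^{-1},\dots,R^{-1})$. We first prove the following claim, with a constant $v_0\ge1$ depending only on $R$ and $d$. \emph{For every $\kappa\ge7R$ there are $\eps_\kappa>0$ and $L_\kappa>\kappa$ such that, if $v\ge v_0$ and
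\[
|G*h(X)|\le e^{-(\frac12-\eps_\kappa)X_1^2}\quad\text{for}\quad\kappa v\le X_1\le L_\kappa v,\ \ |X'|\le X_1,
\]
then $|G_\Sigma*h(v,X')|\le e^{-Rv^2}$ for $|X'|\le Rv$.}

\smallskip\noindent\textit{Step 1: Lowering the variance in the first variable.}
Apply Lemma~\ref{PL} with $\eta=\min(\kappa^{-2},s^{3/2})$. We denote the resulting constants by $\eps_\kappa$ and $L_\kappa/\kappa$. Fix $W\in\rr^{d-1}$ with $|W|\le7Rv$. Let $h_W(y)$ be the value at $W$ of the convolution of $h(y,\cdot)$ with the standard Gaussian of $\rr^{d-1}$, so that $\|h_W\|_{L^2(\rr)}\le1$. The entire function
\[
\mathcal L(\zeta)=e^{\zeta^2/2}(G*h)(\zeta,W)=\frac1{\sqrt{2\pi}}\int_\rr e^{\zeta y-y^2/2}h_W(y)dy
\]
satisfies $|\mathcal L(\zeta)|\le e^{(\RE\zeta)^2/2}$ by the Cauchy-Schwarz inequality. Lemma~\ref{PL} applies to $\phi(\zeta)=(\kappa v)^{-2}\log|\mathcal L(\kappa v\zeta)|$, and gives
\[
|\mathcal L(\zeta)|\le e^{v^2}\quad\text{for}\quad\RE\zeta\ge0,\ \ |\zeta|\le2s^{-3/2}v .
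\]
Set $\psi(W)=(G_{\operatorname{diag}(s,1,\dots,1)}*h)(v,W)$. By the Fubini theorem,
\[
\psi(W)=s^{-1/2}e^{-\frac{v^2}{2s}}\int_\rr\mathcal L\Big(\frac vs+i\xi\Big)dG_{\frac1s-1}(\xi).
\]
For $|\xi|\le s^{-3/2}v$, the integrand is bounded by $e^{v^2}$. The other values of $\xi$ have mass at most $2e^{-v^2/(2s^2)}$, and there the integrand is bounded by $e^{v^2/(2s^2)}$. Therefore, for $v_0$ large,
\begin{equation}\label{psi}
|\psi(W)|\le s^{-1/2}e^{-\frac{v^2}{2s}}(e^{v^2}+2)\le e^{-\frac{v^2}{4s}}=e^{-60R^2v^2},\qquad|W|\le7Rv.
\end{equation}
This proves the claim if $d=1$.

\smallskip\noindent\textit{Step 2: Lowering the variance in the other variables.}
The function $\psi$ is entire on $\cc^{d-1}$, and $|\psi(W+iW')|\le Ce^{|W'|^2/2}$. Let $|X'|\le Rv$ and $|W'|\le3Rv$. On the half-disc $\{|\zeta|\le2,\ \operatorname{Im}\zeta\ge0\}$, the function $\zeta\mapsto\psi(X'+\zeta W')$ is bounded by $Ce^{18R^2v^2}$, and \eqref{psi} applies on the diameter. The harmonic measure of the diameter at $\zeta=i$ is $1-\frac4\pi\arctan\frac12>\frac13$. Hence
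\[
|\psi(X'+iW')|\le Ce^{18R^2v^2-20R^2v^2}=Ce^{-2R^2v^2}.
\]
By taking Fourier transforms in $X'$, one checks that
\[
(G_\Sigma*h)(v,X')=\int_{\rr^{d-1}}\psi(X'+iW')\,dG_{(1-\frac1R)\Id}(W').
\]
The density of this Gaussian measure is at most $Ce^{-(1+\frac1R)|W'|^2/2}$. We obtain
\[
|G_\Sigma*h(v,X')|\le Ce^{-2R^2v^2}+C\int_{|W'|>3Rv}e^{-\frac{|W'|^2}{2R}}dW'\le Ce^{-2Rv^2}.
\]
The claim follows for $v_0$ large.

\smallskip\noindent\textit{Step 3: Choice of the constants.}
Define successively
\[
\kappa_1=7R,\quad\Lambda=RL_{\kappa_1},\quad\kappa_2=R\Lambda,\quad\Theta=L_{\kappa_2},\quad N=R\Lambda v_0,
\]
and $\eps=\min(\eps_{\kappa_1},\eps_{\kappa_2},\frac15)$. If $V/(R\Lambda)\le v\le V$, then $[\kappa_2v,L_{\kappa_2}v]\subset[V,\Theta V]$. If $V\le v\le R\Theta V/\Lambda$, then $[\kappa_1v,L_{\kappa_1}v]\subset[V,\Theta V]$. In both cases, the claim and \eqref{hyp} give \eqref{concl} at $X_1=v$.
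\end{proof}

\section{Proofs of the main results for Ornstein-Uhlenbeck equations}\label{proofs}

\subsection{Sufficient condition for null-controllability}
We iterate Proposition~\ref{holder}, in the spirit of the telescoping arguments of \cite{Mi,PW,AEWZ}. Let $S_j$ be the sum in \eqref{suff}. Since $\tau_j\to0$, we have $S_j\to+\infty$, and we may discard finitely many intervals. We can thus assume that $\tau_j\le1$, and that Lemma~\ref{gram} applies to all the intervals $[t_j,t_j+2\tau_j]$ with the same constants.

Let $g$ be given by \eqref{adj}, and let $\mathcal O^2=\int_0^T\|g(t)\|^2_{L^2(\Omega(t))}dt$. We use Proposition~\ref{holder} with $(a,b,b')=(t_j,t_j+\tau_j,t_j+2\tau_j)$, $\kappa=2^mC_0$ and $\mu=\tau_j^m/C_0$. As $\|g(t)\|$ is non-decreasing,
\[
\|g(t_j)\|\le e^{b_j}\mathcal O^{\theta_j}\|g(t_{j+1})\|^{1-\theta_j},\qquad b_j=C\Big(\frac{r_j}{\tau_j}\Big)^{m+2},\quad\theta_j=\frac c{\log(e/\gamma_j)}.
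\]
Set $p_j=\prod_{i<j}(1-\theta_i)\le e^{-cS_j}$. By induction,
\[
\|g(0)\|\le\|g(t_0)\|\le\exp\Big(\sum_{i<j}p_ib_i\Big)\mathcal O^{1-p_j}\|g_T\|^{p_j}.
\]
By \eqref{suff}, $p_jb_j\le C\tau_j(r_j/\tau_j)^{m+3}e^{-cS_j}\le C\tau_j$, and $\sum\tau_j\le T$. Letting $j\to+\infty$, we get the observability estimate \eqref{obs}. This proves assertion $(i)$.

\subsection{Necessary condition for null-controllability}
This proof only uses the Duhamel formula \eqref{duh} and the bound on the control, so it applies whenever $\sigma$ is continuous. Apply Proposition~\ref{onesided} with $R=200M$. It provides $\Lambda$, and we set $K=\max(2/\eps,4\Theta)$. Consider a chain with $z=0$, which is not a restriction, and with size $V_0$ larger than a constant depending only on $M$ and $d$. Note that $V_k\ge V_0$ for all $k$.

Let $P_k=O_k(2Q_k)^{-1/2}$, where $O_k$ is an orthogonal matrix sending $Q_k^{1/2}\ell_k$ to a positive multiple of the first basis vector $e_1$. For $Y=P_ky$,
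\begin{equation}\label{coord}
Y_1=\frac{\ell_k\cdot y}{\sqrt2\,|Q_k^{1/2}\ell_k|},\qquad|Y|=\frac{|Q_k^{-1/2}y|}{\sqrt2}.
\end{equation}
The unitary operator $J_k\varphi=|\det P_k|^{-1/2}\varphi\circ P_k^{-1}$ transforms the convolution by $G_S$ into the convolution by $G_{P_kSP_k^T}$, and $P_kQ_kP_k^T=\frac12\Id$.

Let $F$ solve \eqref{red} with $F(T)=0$, with $U(t)$ supported in $\Omega(t)$, and with
\begin{equation}\label{norm}
\|F(0)\|+\int_0^T\|U(t)\|dt\le1.
\end{equation}
Then $h_k=J_kF(t_k)$ has norm at most $1$. We show by descending induction on $k$ that $h_k$ satisfies \eqref{hyp}, and hence \eqref{concl}, with $V=V_k$. Convolving \eqref{duh} with $G_{Q_k}$ gives
\begin{equation}\label{split}
G*h_k=G_{\frac12\Id}*J_kF(t_{k+1})-\int_{t_k}^{t_{k+1}}G_{S(t)}*J_kU(t)\,dt,\qquad\tfrac12\Id\le S(t)\le\Id.
\end{equation}
Fix $X$ with $V_k\le X_1\le\Theta V_k$ and $|X'|\le X_1$.

\smallskip\noindent\textit{Step 1: The contribution of the control.}
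By \eqref{coord} and the choice of $K$, the ball $B_d(X,(1-\frac\eps2)X_1)$ is contained in $P_kH_k$. By (H3), $J_kU(t)$ vanishes there. Moreover $G_{S(t)}(Y)\le Ce^{-|Y|^2/2}$. By the Cauchy-Schwarz inequality and \eqref{norm}, the integral in \eqref{split} is bounded at $X$ by
\[
Ce^{-\frac12(1-\frac\eps2)^3X_1^2}\le Ce^{-(\frac12-\frac{3\eps}4)X_1^2}.
\]

\smallskip\noindent\textit{Step 2: The contribution of $F(t_{k+1})$.}
It is zero if $k=n-1$. Otherwise, let $D=P_kP_{k+1}^{-1}$. By (H1), $M^{-1}\Id\le\lambda_k^2DD^T\le M\,\Id$. Hence $\Sigma'=D\Sigma D^T\le\frac14\Id$, and the function $\Psi=G_{\Sigma'}*J_kF(t_{k+1})$ satisfies $\|\Psi\|\le1$ and
\[
|\Psi(Y)|\le(M\lambda_k^2)^{d/4}\,|G_\Sigma*h_{k+1}(\tilde Y)|,\qquad\tilde Y=D^{-1}Y.
\]
Let $|Y-X|\le\frac34X_1$ and $y=P_k^{-1}Y$. Then $Y_1\ge\frac14X_1$ and $|Y|\le\frac94X_1\le9Y_1$. By (H2) and \eqref{coord}, $|(\ell_{k+1}-\ell_k)\cdot y|\le\frac9{20}\ell_k\cdot y$, so that $\ell_{k+1}\cdot y\ge\frac12\ell_k\cdot y$. By (H1) and (H2),
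\[
|Q_{k+1}^{1/2}\ell_{k+1}|\le\tfrac{21}{20}\sqrt M\lambda_k^{-1}|Q_k^{1/2}\ell_k|.
\]
Since $\tilde Y=P_{k+1}y$, it follows from \eqref{coord} that
\[
\frac{\lambda_kX_1}{10\sqrt M}\le\tilde Y_1\le|\tilde Y|\le3\sqrt M\lambda_kX_1.
\]
As $\lambda_kV_k=V_{k+1}/\Lambda$ and $R=200M$, the point $\tilde Y$ lies in the region of \eqref{concl} for $V=V_{k+1}$. The induction hypothesis gives, for $V_0$ large,
\[
|\Psi(Y)|\le(M\lambda_k^2)^{d/4}e^{-2\lambda_k^2X_1^2}\le e^{-X_1^2}.
\]
The first term on the right of \eqref{split} is $G_{\frac12\Id-\Sigma'}*\Psi$, and $G_{\frac12\Id-\Sigma'}(Y)\le Ce^{-|Y|^2}$. The $L^2$ norm of this kernel on $\{|Y|\ge\frac34X_1\}$ is at most $Ce^{-X_1^2/2}$. That term is therefore bounded at $X$ by $e^{-X_1^2}+Ce^{-X_1^2/2}$.

Adding the two contributions gives \eqref{hyp} for $V_0$ large, and completes the induction.

\smallskip\noindent\textit{Step 3: Conclusion.}
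For $k=0$, \eqref{concl} gives $|G_\Sigma*h_0(V_0e_1)|\le e^{-V_0^2}$. Assume that the equation is null-controllable, with cost $C_T$. Choose the initial datum so that $J_0F(0)=\nu\un_{B_d(V_0e_1,1)}$, where $\nu^{-1}=(1+\sqrt TC_T)|B_d(0,1)|^{1/2}$. It has a null control satisfying \eqref{norm}. Since $\Sigma\le\Id$, we have $G_\Sigma*h_0(V_0e_1)\ge\nu\,G(B_d(0,1))$. Therefore
\[
1+\sqrt T\,C_T\ge c\,e^{V_0^2},
\]
with $c$ depending only on $d$. This bounds $V_0$ and proves assertion $(ii)$.

\subsection{Sharp threshold}

\begin{proof}[Proof of $b)\Rightarrow a)$]
Let $0<\tau_1\le\min(1,T)$. On $(0,\tau_1]$, the function $\phi(\tau)=\log(\rho(\tau)/\tau)$ is non-negative, non-increasing, unbounded and integrable. The numbers $a_i=2|\{\phi>i\}|$ are therefore positive and summable, and $\phi(a_i)\le i$ for large $i$. Choose positive integers $n_i\to+\infty$, and a large $i_0$, such that $2\sum_{i\ge i_0}n_ia_i\le\tau_1$.

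Let $(\tau'_j)$ be the sequence listing each $a_i$, $i\ge i_0$, exactly $n_i$ times. If $\tau_j'$ belongs to the block of $a_i$, then $j\ge n_{i_0}+\dots+n_{i-1}$. Hence $\phi(\tau'_j)=o(j)$. Assertion $(i)$ applies with the lengths $\tau_j'$, with $t_j=T-2\sum_{l\ge j}\tau'_l$, $\gamma_j=\gamma$ and $r_j=\rho(\tau'_j)$.
\end{proof}

\begin{proof}[Proof of $a)\Rightarrow b)$]
Assume that $\int_0^T\log\rho=+\infty$. We construct a counterexample of the form $\Omega(t)=\Omega_1(t)\times\rr^{d-1}$.

\smallskip\noindent\textit{Step 1: Reduction to dimension one.}
Apply \eqref{obs} to $g_T(x)=\varphi(x_1)\eta^{\frac{d-1}2}\chi(\eta x')$, where $\|\chi\|_{L^2(\rr^{d-1})}=1$. By the Plancherel theorem and dominated convergence, $g(t)$ differs from
\[
(G_{Q_{[t,T]}e_1\cdot e_1}*\varphi)(x_1)\,\eta^{\frac{d-1}2}\chi(\eta x')
\]
by $o(1)$ in $L^2$ as $\eta\to0$, uniformly in $t$. Thus null-controllability from $\Omega$ implies that of
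\begin{equation}\label{oned}
\partial_tF-\tfrac12|\sigma(t)^Te_1|^2\partial_{x_1}^2F=\un_{\Omega_1(t)}U,\qquad x_1\in\rr.
\end{equation}
Let $m,C_0,\tau_0$ be given by Lemma~\ref{gram} on $[0,T]$. Set $M=2^mC_0$, and take $\Lambda,K$ from assertion $(ii)$ in dimension one. We also set $L=\Lambda\sqrt M$ and $p=1+2\log_2K$, and fix a small $\delta\in(0,1)$.

\smallskip\noindent\textit{Step 2: Construction of the chains.}
The function $\tau^*(r)=\sup\{\tau\in(0,T]:\rho(\tau)\ge r\}$ is positive, non-increasing, and tends to $0$ at infinity. Moreover
\[
\int_0^{+\infty}\tau^*(e^s)ds=\int_0^T\log\rho(\tau)d\tau=+\infty .
\]
Given a large $y_0$, set
\[
\tau_k=\frac\delta p\,\tau^*\Big(\frac{KL^ky_0}\delta\Big),\qquad t_0=0,\qquad t_{k+1}=\min(t_k+\tau_k,T).
\]
The $\tau_k$ are non-increasing, are at most $\tau_0/2$, and have an infinite sum. Let $n$ be the first index with $t_n=T$. The numbers $q_k=(Q_{[t_k,t_{k+1}]}e_1\cdot e_1)^{1/2}$ satisfy $q_{k+1}^2\le Mq_k^2$ by Lemma~\ref{gram}. Define
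\[
\ell_k=1,\qquad V_0=y_0/q_0,\qquad V_{k+1}=\Lambda\max(1,q_k/q_{k+1})V_k,\qquad y_k=q_kV_k.
\]
Then (H1) and (H2) hold for \eqref{oned}, we have $2y_k\le y_{k+1}\le Ly_k$, and the holes are $H_k=[y_k/K,Ky_k]$. The size $V_0$ tends to infinity with $y_0$.

Take a sequence of such chains, indexed by $\nu\ge0$, with $y_0\to+\infty$. The holes of the $\nu$-th chain lie in a bounded interval $[0,D_\nu]$. We translate them by $z_\nu$, where $z_0=0$ and $z_{\nu+1}=z_\nu+2D_\nu/\delta$. Let $\Omega_1(t)$ be the complement of the union of the translated holes present at time $t$. By assertion $(ii)$, equation \eqref{oned} is not null-controllable.

\smallskip\noindent\textit{Step 3: Thickness.}
Let $I\subset[0,T]$, $\tau=|I|$ and $r=\rho(\tau)$. Call a hole \emph{small} if $Ky_k\le\delta r$, and \emph{large} otherwise. The small holes lie in
\[
Z=\bigcup_\nu\,[z_\nu,z_\nu+\min(\delta r,D_\nu)].
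\]
The intervals $[z_\nu,z_\nu+\min(r,D_\nu/\delta)]$ are disjoint and have length at most $r$. So $Z$ meets any interval of length $2r$ in a set of measure at most $4\delta r$. Hence $Z\times\rr^{d-1}$ occupies a proportion at most $C_d\delta$ of any ball of radius $r$, where $C_d$ depends only on $d$.

For a large hole, $\rho(\tau)<KL^ky_0/\delta$. Thus $\tau\ge\tau^*(KL^ky_0/\delta)$, that is, $\tau_k\le\delta\tau/p$. A point of $\rr$ belongs to at most $p$ holes, because $y_{k+1}\ge2y_k$. A point outside $Z$ is therefore in $\Omega_1(t)$ during a time at least $(1-\delta)\tau$ in $I$. If $\delta$ is such that $(1-\delta)(1-C_d\delta)\ge\gamma$, the support $\omega(t)=\Phi(t)^{-1}\Omega(t)$ is $(\gamma,\rho(|I|))$-thick on every $I$. This contradicts $a)$, and ends the proof of Theorem~\ref{main}.
\end{proof}

\section{Appendix}\label{app}

\subsection{Moving frame and Hilbert uniqueness method}\label{frame}
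We recall these facts from the appendix of \cite{BEP}. The substitution $f(t,x)=F(t,\Phi(t)x)$, $u(t,x)=U(t,\Phi(t)x)$ transforms \eqref{OU} into
\begin{equation}\label{red}
\partial_tF-\tfrac12\mathrm{Tr}\big(\sigma(t)\sigma(t)^T\nabla^2F\big)=\un_{\Omega(t)}U,
\end{equation}
and preserves null-controllability. The mild solutions of \eqref{red} satisfy, for $t\le t'$,
\begin{equation}\label{duh}
F(t')=G_{Q_{[t,t']}}*F(t)+\int_t^{t'}G_{Q_{[s,t']}}*\big(\un_{\Omega(s)}U(s)\big)ds.
\end{equation}
By duality \cite[Lemma~2.48]{Co}, null-controllability on $[0,T]$ is equivalent to the existence of $C_T>0$ such that all the functions \eqref{adj} satisfy
\begin{equation}\label{obs}
\|g(0)\|^2\le C_T^2\int_0^T\|g(t)\|^2_{L^2(\Omega(t))}dt.
\end{equation}
Every initial datum then has a null control with $\|U\|_{L^2((0,T)\times\rr^d)}\le C_T\|F(0)\|$.

\subsection{Estimates on the covariance matrices}
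The first estimate below is essentially in \cite[Section~4]{BEP}. The second one is a doubling property, which explains why the threshold in Theorem~\ref{main} does not depend on the degeneracy of the operator.

\begin{Lem}\label{gram}
Let $J\subset[0,T]$ be a compact interval on which the Kalman condition holds at every time. There are $m,C_0\ge1$ and $\tau_0>0$ such that, for all non-trivial intervals $I'\subset I\subset J$ with $|I|\le\tau_0$,
\[
Q_I\ge C_0^{-1}|I|^m\,\Id,\qquad Q_I\le C_0\big(|I|/|I'|\big)^mQ_{I'}.
\]
\end{Lem}

\begin{proof}
We have $\sigma^{(k)}=\Phi\tilde A_k$. By compactness, there is an integer $p$ such that
\[
\mathcal N(t,\tau):=\sum_{k\le p}\tau^k|\sigma^{(k)}(t)^T\xi|\ge c\tau^p|\xi|,\qquad t\in J,\ \xi\in\rr^d,\ 0<\tau\le1.
\]
If $|s|\le1$ and $t+\tau s\in J$, then $\sigma(t+\tau s)^T\xi$ differs from its Taylor polynomial of degree $p$ in $s$ by at most $C\tau^{p+1}|\xi|\le C\tau\mathcal N(t,\tau)$. Let $t$ be the left endpoint of $I'$, and let $\tau=|I|$ and $\tau'=|I'|$. By the equivalence of norms on polynomials of degree at most $p$, we get for $\tau_0$ small
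\[
Q_I\xi\cdot\xi\le C\tau\,\mathcal N(t,\tau)^2,\qquad Q_{I'}\xi\cdot\xi\ge c\tau'\mathcal N(t,\tau')^2 .
\]
As $\mathcal N(t,\tau)\le(\tau/\tau')^p\mathcal N(t,\tau')$, both estimates follow with $m=2p+1$.
\end{proof}

\subsection{Propagation of smallness from measurable sets}
We use the following result of Kovrijkine \cite[Lemma~1]{Ko}. There is a universal constant $C>1$ such that, if $\varphi$ is holomorphic in $\{|\zeta|<5\}$, if $|\varphi(0)|\ge1$, and if $E\subset[0,1]$ has positive measure, then
\[
\sup_{[0,1]}|\varphi|\le\Big(\frac C{|E|}\Big)^{\log_2\max_{|\zeta|\le4}|\varphi(\zeta)|}\sup_E|\varphi|.
\]

\begin{Lem}\label{remez}
There is $c\in(0,1)$, depending only on $d$, with the following property. If $\psi$ is entire on $\cc^d$, and $E\subset B_d(y,L)$ satisfies $|E|\ge\delta|B_d(y,L)|$ with $0<\delta\le1$, then
\[
\sup_{B_d(y,L)}|\psi|\le\Big(\sup_E|\psi|\Big)^\theta\Big(\sup_{\zeta\in\cc^d,\,|\zeta-y|\le9L}|\psi(\zeta)|\Big)^{1-\theta},\qquad\theta=\frac c{\log(e/\delta)}.
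\]
\end{Lem}

\begin{proof}
Let $\mathcal S>0$ be the left-hand side, attained at a point $x_0$ of the closed ball, and let $\mathcal M$ be the last supremum. Using polar coordinates around $x_0$, we find a unit vector $\xi$ such that $\{s\in[0,1]:x_0+2Ls\xi\in E\}$ has measure at least $\delta/(d2^d)$. Kovrijkine's lemma, applied to $\varphi(\zeta)=\psi(x_0+2L\zeta\xi)/\mathcal S$, gives
\[
\mathcal S\le(\mathcal M/\mathcal S)^b\sup_E|\psi|,\qquad b=\log_2(Cd2^d/\delta).
\]
This is the estimate with $\theta=1/(1+b)$. It remains true for any smaller $\theta$, since $\sup_E|\psi|\le\mathcal M$.
\end{proof}

\end{document}
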